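\documentclass[10pt, reqno]{amsart}
\usepackage[a4paper, centering]{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\La}{\Lambda} \nc{\la}{\lambda} \nc{\om}{\omega} \nc{\al}{\alpha}
\nc{\bbX}{\mathbb{X}} \nc{\bbZ}{\mathbb{Z}} \nc{\bbP}{\mathbb{P}} \nc{\bbG}{\mathbb{G}}
\nc{\calO}{\mathcal{O}} \nc{\calI}{\mathcal{I}} \nc{\calS}{\mathcal{S}}
\nc{\calM}{\mathcal{M}} \nc{\calK}{\mathcal{K}} \nc{\calE}{\mathcal{E}}
\nc{\scrH}{\mathscr{H}} \nc{\scrD}{\mathscr{D}} \nc{\scrF}{\mathscr{F}}
\nc{\scrZ}{\mathscr{Z}} \nc{\scrC}{\mathscr{C}} \nc{\scrT}{\mathscr{T}}
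\nc{\IW}{\mathcal{IW}} \nc{\Fl}{\mathrm{Fl}} \nc{\Gr}{\mathrm{Gr}} \nc{\Hk}{\mathrm{Hk}}
\nc{\IC}{\mathrm{IC}} \nc{\CT}{\mathrm{CT}} \nc{\Sat}{\mathrm{Sat}}
\nc{\Hom}{\on{Hom}} \nc{\End}{\on{End}} \nc{\Rep}{\on{Rep}} \nc{\Perf}{\on{Perf}}
\nc{\Spd}{\on{Spd}} \nc{\Spec}{\on{Spec}} \nc{\cone}{\on{cone}}
\nc{\hu}{\hat{\mathfrak{u}}} \nc{\hg}{\hat{\mathfrak{g}}}
\nc{\Spr}{[\hat{G}\backslash\hat{\mathcal{N}}_{\mathrm{Spr}}]}

\begin{document}

\title[The Arkhipov--Bezrukavnikov equivalence via the Bernstein relation]{The Arkhipov--Bezrukavnikov equivalence in mixed characteristic via the Bernstein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Arkhipov--Bezrukavnikov functor for the Witt vector affine flag variety is an equivalence. It applies to every split reductive group, including the types $E_8$, $F_4$ and $G_2$ left open by Ansch\"utz--Louren\c{c}o--Wu--Yu. The Bernstein relation reduces the theorem to the non-vanishing of one morphism per simple root, which we check on the curve $xy=\varpi$. Tilting sheaves, the regular quotient and the theory of weights are not used.
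\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a split connected reductive group $G$ over a $p$-adic field, with an Iwahori model $\calI$. Ansch\"utz--Louren\c{c}o--Wu--Yu \cite{ALWY23} use $p$-adic nearby cycles to map equivariant perfect complexes on the Springer resolution of the dual group $\hat G$ to Iwahori--Whittaker sheaves on the Witt vector affine flag variety. Their main theorem says that this functor is an equivalence if $G$ has no factor of type $E_8$, $F_4$ or $G_2$. The goal of this paper is a simpler proof, which needs no hypothesis on the type. We quote no result of \cite{ALWY23}, so we also construct the functor. The idea is already visible for functions, and we describe it there first.

\subsection{Hecke algebras}
Normalize the affine Hecke algebra by $(T_s-q^{1/2})(T_s+q^{-1/2})=0$, and let $\theta_\la$ be Bernstein's translation elements. Let $\varphi$ be a linear form that transforms by the sign character under left and right multiplication by the finite Hecke algebra. If $a$ is a simple root with reflection $s$ and $\langle a,\om\rangle=1$, the Bernstein relation \cite{Lus89} reads $\theta_\om=T_s\theta_{s\om}T_s$. Every $s$-invariant combination $f$ of the $\theta_\la$ commutes with $T_s$, so
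\begin{equation}\label{eq_hecke}
\varphi(\theta_\om f)=q^{-1}\varphi(\theta_{s\om}f).
\end{equation}
These relations determine all the values $\varphi(\theta_\la)$ from those with $\la$ dominant. We lift this recursion to the $\Hom$ spaces on both sides of the equivalence.

\subsection{The central functor}
The sheaves corresponding to the $\theta_\la$ are the Wakimoto sheaves $J_\la$. The center of the Hecke algebra corresponds to the central sheaves $\scrZ(V)$, for $V\in\Rep(\hat G)$, introduced by Gaitsgory \cite{Gai01} and defined in mixed characteristic in \cite{AGLR22}. Together with the monodromy of $\scrZ(V)$, they give a monoidal functor
\[
\scrF\colon \Perf(\Spr)\to\scrD_{\mathrm{cons}}(\Hk_\calI).
\]
To lift \eqref{eq_hecke} we need a morphism $J_\om\to J_{s\om}$ in the image of $\scrF$. The candidate comes from the equation $x_a\colon\calO(\om)\to\calO(s\om)$ of the divisor of the Springer resolution attached to $a$.

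\begin{proposition}[Proposition \ref{prop_nonzero}]\label{prop_intro}
If $\om$ is a fundamental coweight for $a$, then $\scrF(x_a)\neq0$.
\end{proposition}

Hyperbolic localization reduces this to semisimple rank one. There it says that the degeneration $xy=\varpi$ has non-trivial monodromy.

\subsection{The AB functor and Iwahori--Whittaker sheaves}
Let $\Xi$ be the simple Iwahori--Whittaker sheaf supported on the finite flag variety, and put $\scrF_{\IW}=\Xi*\scrF(-)$.

\begin{theorem}[Theorem \ref{thm_AB}]\label{thm_intro}
For every split $G$, the functor $\scrF_{\IW}\colon\Perf(\Spr)\to\scrD_{\mathrm{cons}}(\Hk_{\IW})$ is an equivalence.
\end{theorem}

This contains \cite[Theorem 9.1]{ALWY23}. Let us sketch the proof. We must compare $\Hom^*(\calO,\calO(\la))$ with $\Hom^*(\Xi,\Xi*J_\la)$. For dominant $\la\neq0$ both vanish for trivial reasons. The space $\Hom(J_\om,J_{s\om})$ is spanned by one explicit map, so Proposition \ref{prop_intro} identifies $\scrF(x_a)$ up to a scalar. It follows that the cone of $x_a$, twisted by any representation of the minimal parabolic, contributes zero on both sides. This is the lift of \eqref{eq_hecke}, and the recursion then reaches every $\la$.

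The original proof in equal characteristic \cite{AB09}, presented in detail in \cite{AR}, takes a longer route once $\scrF$ is constructed. It embeds the anti-spherical quotient in the Whittaker category and proves that $\Xi*\scrZ(V)$ is tilting. It then describes the regular quotient by Tannakian reconstruction, shows by weight-monodromy that the resulting nilpotent is regular, and counts dimensions using vanishing theorems on the Springer resolution. This is also the route of \cite{ALWY23}, where the tilting and weight arguments cause the restriction on the type. None of these steps occurs here.

There are other approaches. Bando \cite{Ban23} and Yun--Zhu \cite{YZ25} identify the Hecke categories in equal and mixed characteristic, so a coherent description obtained in that way rests on the equal characteristic theorem. In the Betti setting, Dhillon--Taylor \cite{DT25} replace the regular quotient by a deformation in semisimple directions. They still use the tilting property, for which Taylor \cite{Tay26} has given a global microlocal proof, and they use weights in rank one.

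Several ingredients below are borrowed. The coherent half of the recursion is Demazure's argument for Bott's theorem \cite{Dem76}, in the form used on the cotangent bundle by Broer \cite{Bro94} and Bezrukavnikov \cite{Bez03}. Testing monodromy on Levi subgroups of semisimple rank one is an idea of Bezrukavnikov--Riche--Rider \cite{BRR20}. The construction of $\scrF$ follows \cite{Gai01,Gai04,AB09,AR}, with some shortcuts, and the idea of deducing perversity from constant terms is from \cite{ALWY23}. Our main contribution is that Proposition \ref{prop_intro} alone implies the equivalence. We neither need nor reprove the $\mathbb{E}_2$-enhancement of $\scrZ$ in \cite{ALWY23}, or the results there for other parahorics.

\subsection{Notation}
All our categories live over an algebraic closure of the residue field, so we pass to the completed maximal unramified extension.
\begin{itemize}
\item $F$ is a finite extension of $\breve{\mathbb{Q}}_p$, with integers $O$, uniformizer $\varpi$ and residue field $k=\bar k$. We write $C$ for a completed algebraic closure and $\Gamma$ for the absolute Galois group. We fix $\gamma\in\Gamma$ generating the quotient $\bbZ_\ell(1)$.
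\item The coefficient field $\La$ is $\bar{\mathbb{Q}}_\ell$, or any algebraic extension of $\mathbb{Q}_\ell(\mu_p)$, with $\ell\neq p$. Sheaf functors are derived, Tate twists are trivialized, and $\Hom^*(A,B)=\bigoplus_n\Hom(A,B[n])$.
\item $B=TU$ and $B^-=TU^-$ are opposite Borels of the split model of $G$ over $O$. The group $\calI(O)$ is the preimage of $B^-(k)$, and $I=L^+\calI$, $\Fl=LG/I$, $\Hk_\calI=[I\backslash\Fl]$.
\item $\bbX\supset\bbX^+$ are the coweights and the $B$-dominant coweights of $T$, and $h(\la)=\langle2\rho,\la\rangle$.
\item $W=\bbX\rtimes W_{\mathrm{fin}}$ is the Iwahori--Weyl group, with translations $t_\la=\la(\varpi)$. For $\la\in\bbX^+$, $v\in W_{\mathrm{fin}}$ and $s\in W_{\mathrm{fin}}$ simple, we have $\ell(t_{v\la})=h(\la)$ and $\ell(vt_\la)=\ell(v)+h(\la)$, while $\ell(t_\la s)=h(\la)-1$ if $s\la\neq\la$.
\item For a simple root $a$, we write $\al$ for its coroot and $s$ for its reflection. A \emph{fundamental coweight} for $a$ is an $\om\in\bbX$ that pairs to $1$ with $a$ and to $0$ with the other simple roots. These exist if $G$ has connected center. Given $\om$, we put $w=t_\om s$.
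\item $\hat B=\hat T\hat U\subset\hat G$ is the Borel with negative roots, and $\hu=\on{Lie}\hat U$. Thus $\Spr=[\hu/\hat B]$.
\end{itemize}

\section{Cohomology of the affine flag variety}

\subsection{(Co)standard sheaves}
Let $\scrH=\scrD_{\mathrm{cons}}(\Hk_\calI)$, with convolution $*$ and unit $\delta$. For $x\in W$, let $\Delta_x$, $\nabla_x$ and $\IC_x$ be the standard, costandard and simple perverse sheaves of the cell $j_x\colon\Fl_x\to\Fl$. We use the following classical facts, see \cite[\S3.2]{AB09} or \cite[\S4.1]{AR}. They depend only on the Bruhat decomposition, on the $\bbP^1$-fibrations $\pi_s$ attached to simple reflections, and on Artin vanishing for schemes. Hence they hold for the Witt vector flag variety of \cite{Zhu17,BS17}.
\begin{itemize}
\item[(H1)] If $\ell(xy)=\ell(x)+\ell(y)$, then $\nabla_x*\nabla_y\simeq\nabla_{xy}$. The object $\nabla_x$ has inverse $\Delta_{x^{-1}}$, and every $\Delta_x*\nabla_y$ is perverse.
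\item[(H2)] For a simple reflection $s$, there are non-split exact sequences
\[
0\to\IC_s\to\nabla_s\to\delta\to0,\qquad0\to\delta\to\Delta_s\to\IC_s\to0,
\]
and $A*\IC_s\simeq\pi_s^!\pi_{s*}A[-1]$ for every constructible $A$ on $\Fl$.
\item[(H3)] The $\nabla_x$ generate $\scrH$ under cones and shifts, and $\Hom^*(\nabla_x,\nabla_y)=0$ unless $y\leq x$.
\end{itemize}

\subsection{Wakimoto sheaves}
For $\la,\mu\in\bbX^+$, put $J_{\la-\mu}=\Delta_{t_{-\mu}}*\nabla_{t_\la}$. By (H1), this perverse sheaf depends up to isomorphism only on $\la-\mu$, and $J_\la*J_\mu\simeq J_{\la+\mu}$ for all $\la,\mu\in\bbX$.

\begin{lemma}\label{lem_wak}
Let $\la,\mu\in\bbX$.
\begin{enumerate}
\item We have $\End(J_\la)=\La$, and $\Hom^*(J_\la,J_\mu)=0$ if $h(\la)<h(\mu)$.
\item We have $[J_\la]=[\nabla_{t_\la}]$ in $K_0(\scrH)$, and the support of $J_\la$ is the closure of $\Fl_{t_\la}$.
\end{enumerate}
\end{lemma}

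\begin{proof}
For (1), translate both coweights into $\bbX^+$ and use (H3). By (H1) and (H2), the map $x\mapsto[\nabla_x]$ is a group homomorphism $W\to K_0(\scrH)^\times$, which gives the equality in (2). Perverse sheaves with the same class have the same composition factors, hence the same support.
\end{proof}

The next lemma is the Bernstein relation for sheaves.

\begin{lemma}\label{lem_bernstein}
Let $\om$ be a fundamental coweight for the simple root $a$.
\begin{enumerate}
\item We have $J_\om\simeq\nabla_w*\nabla_s$ and $J_{s\om}\simeq\Delta_s*\nabla_w$.
\item For every non-zero $y\colon J_\om\to J_{s\om}$, there is an exact triangle
\[
\nabla_w*\IC_s[1]\to\cone(y)\to\IC_s*\nabla_w.
\]
\item If $\chi\in\bbX^+$ is fixed by $s$, then $\IC_s*J_{-\chi}\simeq J_{-\chi}*\IC_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $ws=t_\om$ and $sw=t_{s\om}$ have length $\ell(w)+1$, and the first formula follows. The coweight $\om+s\om=2\om-\al$ is dominant, and $t_{\om+s\om}=w^2$ has length $2h(\om)-2=2\ell(w)$. Hence
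\[
\nabla_w*\nabla_s*J_{s\om}\simeq J_{\om+s\om}\simeq\nabla_w*\nabla_w.
\]
Cancelling $\nabla_w*\nabla_s$ gives the second formula.

(2) There is a triangle $\nabla_w[-1]\to\IC_s*\nabla_w\to\nabla_{sw}$. The perverse sheaf $J_\om=\nabla_{ws}$ has no non-zero map to the first term, nor to the last, as $sw\not\leq ws$. So $\Hom(J_\om,\IC_s*\nabla_w)=0$, and $y$ factors through $\nabla_w\to\Delta_s*\nabla_w$. Since $\Hom(\nabla_w*\nabla_s,\nabla_w)=\Hom(\nabla_s,\delta)=\La$, the map $y$ is a non-zero multiple of the composite
\[
\nabla_w*\nabla_s\to\nabla_w\to\Delta_s*\nabla_w
\]
of the maps in (H2). Now apply the octahedral axiom.

(3) The element $st_\chi=t_\chi s$ has length $\ell(t_\chi)+1$. So conjugation by $J_\chi$ fixes both $\nabla_s$ and $\delta$ up to isomorphism. It therefore fixes $\IC_s$, which is the fiber of any non-zero map between them.
\end{proof}

\subsection{Constant terms}
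The semi-infinite orbits $i_y\colon\calS_y=LU\cdot y\to\Fl$, for $y\in W$, partition $\Fl$. Put $\CT_y(A)=R\Gamma(\calS_y,i_y^!A)$. These complexes are the stalks of hyperbolic localization for a regular dominant cocharacter.

\begin{lemma}\label{lem_ct}
Let $A\in\scrH$ and let $\nu$ be sufficiently dominant. For all $y\in W$ there is an isomorphism
\[
R\Gamma\big(\Fl_{t_\nu y},j_{t_\nu y}^!(J_\nu*A)\big)\simeq\CT_y(A)[h(\nu)],
\]
compatible with endomorphisms of $A$.
\end{lemma}

\begin{proof}
We show that both sides compute $\CT_{t_\nu y}(J_\nu*A)$.

For a simple reflection $s$, the object $\nabla_x*\nabla_s$ lies in the triangulated subcategory generated by $\nabla_x$ and $\nabla_{xs}$. Indeed, if $xs<x$ it equals $\nabla_{xs}*\nabla_s*\nabla_s$, and $\nabla_s*\nabla_s$ is built from $\delta$ and $\nabla_s$. By (H3), there is thus a finite set $\Sigma\subset W$, independent of $\nu$, such that $j_x^!(J_\nu*A)=0$ for $x\notin t_\nu\Sigma$. If $\nu$ is sufficiently dominant, then $I\cap LB^-$ fixes each $x\in t_\nu\Sigma$, so $\Fl_x\subset\calS_x$ by the Iwahori decomposition. Now $J_\nu*A$ has a functorial filtration with graded pieces $j_{x*}j_x^!(J_\nu*A)$. By base change, only $x=t_\nu y$ contributes to $\CT_{t_\nu y}$, and its contribution is the left side.

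For the right side, Teichm\"uller coordinates on root groups give a perfect affine space $Y\subset LU$ such that $u\mapsto ut_\nu$ identifies $Y$ with $\Fl_{t_\nu}$. Then $J_\nu*A=m_*(\La\boxtimes A)[h(\nu)]$, where $m\colon Y\times\Fl\to\Fl$ sends $(u,z)$ to $ut_\nu z$. Since $m^{-1}(\calS_{t_\nu y})=Y\times\calS_y$, base change gives the claim.
\end{proof}

\section{Central functor}

\subsection{Background}
Let $S=\Spd O_C$, with generic point $j\colon\eta=\Spd C\to S$ and special point $i\colon\Spd k\to S$. We keep the letters $i$ and $j$ for their base changes, and take products over $\Spd k$. The Beilinson--Drinfeld Grassmannian $\Gr_{\calI,S}$ is ind-proper over $S$. Its generic fiber is the $B_{\mathrm{dR}}^+$-Grassmannian and its special fiber is $\Fl$. Let $\Hk_{\calI,S}$ be the corresponding Hecke stack. All sheaves have bounded support, and ula means universally locally acyclic. We rely on the following foundational results, which are also the starting point of \cite{ALWY23}.
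\begin{itemize}
\item[(Z1)] Base change, exterior products, smooth pullback and proper pushforward preserve ula sheaves. If $u$ is an open immersion into the base with $u_*\La=\La$, then $A\simeq u_*u^*A$ for ula $A$, so $u^*$ is fully faithful on ula sheaves \cite[\S IV.2, in particular Corollary IV.2.29]{FS21}.
\item[(Z2)] The geometric Satake functor $\Sat$, from $\Rep(\hat G)$ to ula perverse sheaves on $\Hk_{\calI,\eta}$, is symmetric monoidal for the fusion constraint and descends to $\Spd F$. Hyperbolic localization to a Levi corresponds $\Gamma$-equivariantly to restriction of representations, up to a shift on each component. In particular, the cohomology of $\Sat(V)$ with supports in the $LU$-orbit of $\mu$ is $\La^{\dim V(\mu)}[h(\mu)]$, with trivial $\Gamma$-action \cite[\S\S VI.7--VI.11]{FS21}.
\item[(Z3)] The functor $j^*\colon\scrD_{\mathrm{ula}}(\Hk_{\calI,S})\to\scrD_{\mathrm{ula}}(\Hk_{\calI,\eta})$ is an equivalence with inverse $j_*$. The category of ula sheaves on the special fiber is $\scrH$ \cite[Propositions 6.7, 6.12 and A.5]{AGLR22}.
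\item[(Z4)] Let $\bbG_m$ act through a cocharacter of $T$ with centralizer $L$, and let $\calI_L$ be the induced Iwahori model of $L$. Then $\Gr_{\calI_L,S}$ is open and closed in the fixed locus of $\Gr_{\calI,S}$, and contains its generic fiber. Hyperbolic localization commutes with base change and preserves ula sheaves \cite[\S IV.6]{FS21}, \cite[\S\S5--6]{AGLR22}.
\end{itemize}
The central functor is $\scrZ=i^*j_*\Sat\colon\Rep(\hat G)\to\scrH$. It is monoidal, because $i^*$ and the equivalence $j^*$ are. Since $\Gamma$ acts trivially on $k$, it acts on $\scrZ$ by monoidal automorphisms.

\begin{lemma}\label{lem_base}
For every small v-sheaf $Y$ over $k$, the immersion $j\colon\eta\times Y\to S\times Y$ satisfies $j_*\La=\La$. Hence the same holds for $\eta\times\eta\to S\times S$, and every ula sheaf on $S$ is constant.
\end{lemma}

\begin{proof}
We may work with $\bbZ/\ell^r$-coefficients. The claim says that $\Hom^*(A,\La)=\Hom^*(j^*A,\La)$ for all $A$, so by v-descent we may take $Y$ affinoid perfectoid, with pseudo-uniformizer $\pi$. Write $C^\flat$ as a completed algebraic closure of $k(\!(t)\!)$. Then $S\times Y$ is the limit of the open unit discs $\Spd O_E\times Y$ over $Y$, for $E/k(\!(t)\!)$ finite. The locus $\{t=0\}=Y$ is the intersection of the quasi-compact opens $\{|t|\leq|\pi|^n\}$. It therefore suffices to show, for all such $Y$, that $\{0<|t|\leq|\pi|^n\}$ has the cohomology of $Y$.

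This set is the increasing union of the sets $\{|\pi|^m\leq|t|\leq|\pi|^n\}$, each of which is a limit over $E$ of closed annuli over $Y$. Such an annulus has relative cohomology $\La$ in degrees $0$ and $1$. In degree $1$ the transition map for $E'/E$ is multiplication by $[E':E]$, so only degree $0$ survives in the colimit. This proves the first claim.

The second follows by composing two such immersions. For the third, a ula sheaf $A$ on $S$ equals $j_*j^*A$ by (Z1), and $j^*A$ is constant.
\end{proof}

\subsection{Convolution and fusion}
We need centrality only in the homotopy category. The argument is that of \cite{Gai01,Gai04}, compare \cite[\S4.3]{ALWY23}.

\begin{proposition}\label{prop_central}
There are $\Gamma$-equivariant isomorphisms $\sigma_{V,A}\colon\scrZ(V)*A\to A*\scrZ(V)$, natural and multiplicative in both $V\in\Rep(\hat G)$ and $A\in\scrH$, such that $\sigma_{V,\scrZ(V')}$ is the image under $\scrZ$ of the symmetry $V\otimes V'\to V'\otimes V$.
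\end{proposition}

\begin{proof}
Let $S'$ be $S$ or $\Spd k$. Take ula sheaves $A_1$ on $\Hk_{\calI,S}$ and $A_2$ on $\Hk_{\calI,S'}$. Performing the two modifications in either order gives sheaves $A_1\circledast A_2$ and $A_2\circledast A_1$ on the Hecke stack with two legs over $S\times S'$, and both are ula by (Z1). Where the legs are disjoint, this stack is a product and both sheaves equal $A_1\boxtimes A_2$. Let $\tau$ be the resulting isomorphism over that locus.

First take $S'=\Spd k$, $A_1=j_*\Sat(V)$ and $A_2=A$. The legs are disjoint over $\eta$, so $\tau$ extends uniquely to $S$ by (Z1) and Lemma \ref{lem_base}. Let $\sigma_{V,A}$ be the special fiber of the extension. Naturality, equivariance and multiplicativity are identities between maps of ula sheaves over $S$. They hold because they are evident over $\eta$.

Now take $S'=S$ and $A_2=j_*\Sat(V')$. By \cite[\S VI.9]{FS21}, the restriction of $\tau$ to the generic fiber extends to $\eta\times\eta$, and on the diagonal it gives the geometric fusion constraint. By (Z1) and Lemma \ref{lem_base}, it extends further to an isomorphism $\bar\tau$ over $S\times S$. The same two results, applied over the locus of disjoint legs, show that $\bar\tau=\tau$ there. Restricting $\bar\tau$ to the special point through $S\times\Spd k$ therefore gives $\sigma_{V,\scrZ(V')}$. Restricting it through the diagonal gives the nearby cycles of the geometric fusion constraint.

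Finally, the symmetry of $\Rep(\hat G)$ corresponds to the geometric constraint multiplied by $(-1)^{h(\la)h(\mu)}$ on the components indexed by $\la$ and $\mu$. The parity of $h$ is a character of $\pi_0(\Fl)$, so we may multiply $\sigma$ by the same sign.
\end{proof}

\subsection{Perversity}

\begin{proposition}\label{prop_filtration}
The complex $\scrZ(V)$ is perverse. It has a finite increasing $\Gamma$-stable filtration with $m$-th graded piece $\bigoplus_{h(\mu)=m}J_\mu^{\oplus\dim V(\mu)}$, and $\Gamma$ acts trivially on these pieces.
\end{proposition}

\begin{proof}
Apply (Z4) with $L=T$. The hyperbolic localization of $j_*\Sat(V)$ is ula. It is therefore constant on each component of $\Gr_{\calI_T,S}=\bbX\times S$, and zero on the rest of the fixed locus, whose generic fiber is empty. By (Z2), we get $\CT_{t_\mu}(\scrZ(V))=\La^{\dim V(\mu)}[h(\mu)]$ with trivial $\Gamma$-action, and $\CT_y(\scrZ(V))=0$ if $y$ is not a translation.

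Let $\nu$ be sufficiently dominant. Equivariant complexes on a cell have constant cohomology sheaves. So Lemma \ref{lem_ct} shows that $j_{x*}j_x^!(J_\nu*\scrZ(V))$ is $J_{\nu+\mu}^{\oplus\dim V(\mu)}$ for $x=t_{\nu+\mu}$, with trivial action, and is zero for all other $x$. Filter $\Fl$ by the dimension of its cells and convolve with $J_{-\nu}$. This gives the filtration, and perversity follows.
\end{proof}

In particular, $\gamma$ acts unipotently on $\scrZ(V)$. Its logarithm $\mathbf n_V$ is natural in $V$, commutes with $\sigma$, and satisfies $\mathbf n_{V\otimes V'}=\mathbf n_V*1+1*\mathbf n_{V'}$.

\subsection{Monodromy along a simple root}
For $\la\in\bbX^+$, let $V_\la=H^0(\hat G/\hat B,\calO(\la))$ be the simple module of highest weight $\la$.

\begin{proposition}\label{prop_monodromy}
Let $\om$ be a fundamental coweight for $a$. Then $\mathbf n_{V_\om}$ does not factor through an object of $\scrH$ whose closed support misses $\Fl_w$.
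\end{proposition}

\begin{proof}
Let $L$ be the Levi with roots $\pm a$. The only weights of $V_\om$ in $\om+\bbZ\al$ are $\om$ and $s\om$. By (Z2), on the corresponding component, the hyperbolic localization of $\Sat(V_\om)$ to $L$ is a shift of the constant sheaf on the minuscule Schubert variety $\Gr_{L,\om}\simeq\bbP^1$.

The closure of this variety in $\Gr_{\calI_L,O}$ depends only on the adjoint group of $L$. It is thus the v-sheaf of the Iwahori local model $\calM$ of $\mathrm{GL}_2$, see \cite[\S\S21.5--21.6]{SW20}. Explicitly, $\calM$ is the blow-up of $\bbP^1_O$ at the origin of the special fiber. The curve $\calM_k$ is the union of the $L^+\calI_L$-orbits of $w$, $ws$ and $sw$. By (Z4) and (Z1), the sheaf $A=j_*\La$ on $\calM_S$ is, up to shift, a direct summand of the hyperbolic localization of $j_*\Sat(V_\om)$. Hence $A$ is ula, and $i^*A$ is up to shift a $\Gamma$-equivariant summand of the hyperbolic localization of $\scrZ(V_\om)$.

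Suppose that $\mathbf n_{V_\om}$ factors as in the statement. A closed $I$-stable set that misses $\Fl_w$ also misses $\Fl_{ws}$ and $\Fl_{sw}$, hence $\calM_k$. Hyperbolic localization does not enlarge closed supports, so $\gamma$ acts trivially on $i^*A$. This contradicts the Picard--Lefschetz formula. To avoid comparing two theories of nearby cycles, we give a direct argument.

The points $0,\varpi,1,\infty$ of $\bbP^1_F$ extend to four disjoint sections of the smooth locus of $\calM$. Let $u$ and $v$ be the inclusions of the complements of the sections $\{0,\infty\}$ and $\{1,\varpi\}$, and put $Q=u_*\La\otimes v_!\La$ on the $O$-scheme $\calM$. By relative purity, $Q$ is built from $\La$ and constant sheaves on the sections. Over the smooth locus $\La$ is ula, so there $A=\La$ by (Z1). Hence $A\otimes Q$ is ula, and its pushforward to $S$ is constant by Lemma \ref{lem_base}. Proper base change now gives a $\Gamma$-equivariant isomorphism
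\[
H^1(\calM_k,i^*A\otimes i^*Q)\simeq H^1(\bbG_{m,C},\{1,\varpi\};\La).
\]
Since $Q$ is defined over $O$, the element $\gamma$ acts trivially on the left side. The right side is the extension of $\La(-1)$ by $\La$ given by the Kummer class of $\varpi$. There $\gamma$ acts non-trivially, because it moves the $\ell$-power roots of $\varpi$. This is the desired contradiction.
\end{proof}

\section{Coherent functor}

\subsection{Construction of the AB functor}
A $\hat B$-module $M$ defines a vector bundle $M\otimes\calO$ on $[\hu/\hat B]$. It has a tautological endomorphism $N_M$, whose fiber at a point of $\hu$ is the action of that point. For $\la,\mu\in\bbX^+$, we have the evaluation $b_\la\colon V_\la\otimes\calO\to\calO(\la)$ and the multiplication $m_{\la,\mu}\colon V_\la\otimes V_\mu\to V_{\la+\mu}$.

By Proposition \ref{prop_filtration} and Lemma \ref{lem_wak}, the space $\Hom(\scrZ(V_\la),J_\la)$ is spanned by an epimorphism. We choose one, called $\mathfrak f_\la$, with $\mathfrak f_0=\mathrm{id}$.

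\begin{proposition}\label{prop_functor}
There is an exact monoidal functor $\scrF\colon\Perf(\Spr)\to\scrH$ sending $V\otimes\calO$, $\calO(\la)$, $N_V$ and $b_\la$ to $\scrZ(V)$, $J_\la$, $\mathbf n_V$ and $\mathfrak f_\la$, respectively. Its source is generated by the $\calO(\la)$ under cones, shifts and retracts.
\end{proposition}

\begin{proof}
We use the Drinfeld--Pl\"ucker formalism of \cite[\S3]{AB09} and \cite[\S6.3]{AR}. Iterated extensions of Wakimoto sheaves are perverse and stable under convolution. They thus form an ordinary monoidal category, in which the first three steps take place.

\emph{Step 1: the Pl\"ucker relations.} The space $\Hom(\scrZ(V_\la\otimes V_\mu),J_{\la+\mu})$ is also a line, and $\mathfrak f_\la*\mathfrak f_\mu$ is an epimorphism. So there is a unique isomorphism $\theta_{\la,\mu}\colon J_\la*J_\mu\to J_{\la+\mu}$ with
\begin{equation}\label{eq_plucker}
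\theta_{\la,\mu}\circ(\mathfrak f_\la*\mathfrak f_\mu)=\mathfrak f_{\la+\mu}\circ\scrZ(m_{\la,\mu}).
\end{equation}
The $\theta_{\la,\mu}$ are associative because the $m_{\la,\mu}$ are. They make $\la\mapsto J_\la$ a monoidal functor on $\bbX^+$ with invertible values, which extends uniquely to the group $\bbX$. Put $\hat G'=\hat G\times\hat T$. Using $\sigma$, we obtain a monoidal functor $\scrZ'$ on $\Rep(\hat G')$ with $\scrZ'(V\boxtimes\la)=\scrZ(V)*J_\la$.

\emph{Step 2: commutativity.} Let $c$ be the symmetry of $\Rep(\hat G')$. Call $\phi\colon\scrZ'(E_1)\to\scrZ'(E_2)$ \emph{symmetric} if
\[
\scrZ'(c_{E_2,E})\circ(\phi*1)=(1*\phi)\circ\scrZ'(c_{E_1,E})\quad\text{for all }E\in\Rep(\hat G').
\]
For $E\in\Rep(\hat G)$ this holds for every $\phi$, since $\scrZ'(c_{E,E_i})=\sigma_{E,\scrZ'(E_i)}$ by Proposition \ref{prop_central}. The characters of $\hat T$ for which it holds form a group. It therefore suffices to test $E=\mu\in\bbX^+$.

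The map $\mathbf n_V$ passes this test because it commutes with $\sigma$. For $\mathfrak f_\la$ the condition is
\[
\theta_{\la,\mu}\circ(\mathfrak f_\la*1)=\theta_{\mu,\la}\circ(1*\mathfrak f_\la)\circ\sigma_{V_\la,J_\mu}.
\]
Precompose with the epimorphism $1*\mathfrak f_\mu$. By Proposition \ref{prop_central} and \eqref{eq_plucker}, the two sides become $\mathfrak f_{\la+\mu}\circ\scrZ(m_{\la,\mu})$ and $\mathfrak f_{\la+\mu}\circ\scrZ(m_{\mu,\la}\circ c)$, and these agree.

\emph{Step 3: free modules.} The objects of $\Rep(\hat G')$, with the symmetric maps between their images, form a symmetric monoidal category $\scrC$. Hence $\mathcal A=\Hom_{\on{Ind}\scrC}(1,\calO(\hat G'))$ is a commutative algebra with $\hat G'$-action. Duality and the Peter--Weyl theorem give
\[
\Hom_\scrC(E_1,E_2)=(\Hom(E_1,E_2)\otimes\mathcal A)^{\hat G'},
\]
so $\scrC$ is the category of equivariant modules $E\otimes\mathcal A$. The tensor derivation $\mathbf n$ is then an invariant element of $\hg\otimes\mathcal A$, that is, an equivariant homomorphism $\calO(\hg)\to\mathcal A$. By \eqref{eq_plucker}, the $\mathfrak f_\la$ define an equivariant homomorphism $\calO(\hat G/\hat U)=\bigoplus_\la V_\la\to\mathcal A$.

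Let $R$ be the quotient of $\calO(\hg)\otimes\calO(\hat G/\hat U)$ by the matrix entries of all the $b_\la\circ N_{V_\la}$. We have $\mathfrak f_\la\circ\mathbf n_{V_\la}=0$ by Proposition \ref{prop_filtration}, so we get a map $R\to\mathcal A$ and a monoidal functor $E\otimes R\mapsto\scrZ'(E)$. Passing to bounded complexes and retracts yields an exact monoidal functor
\[
\tilde\scrF\colon\Perf([\hat G'\backslash\Spec R])\to\scrH.
\]

\emph{Step 4: the boundary.} Fix a regular $\la\in\bbX^+$ and put $b=b_\la\otimes\calO(-\la)$. In $\Spec R$, the open set $\{b\neq0\}$ is $\hat G\times^{\hat U}\hu$, whose quotient by $\hat G'$ is $\Spr$. By the localization theorem \cite[Theorem 2.1]{Nee92}, $\Perf(\Spr)$ is the idempotent completion of the quotient of $\Perf([\hat G'\backslash\Spec R])$ by the complexes supported on $\{b=0\}$. In particular, it is generated by the $V\otimes\calO(\mu)$, which are filtered by line bundles. It remains to show that $\tilde\scrF$ kills every complex $\calE$ supported on $\{b=0\}$.

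The endomorphisms of $\calE$ form a finite $R$-module supported on $\{b=0\}$. Hence $b^{\otimes m}\otimes\mathrm{id}_\calE=0$ for some $m$, and this holds equivariantly because $\hat G'$ is linearly reductive. Put $A=\tilde\scrF(\calE)$ and $P=\cone(\tilde\scrF(b^{\otimes m}))$. Then $A$ is a retract of $P*A$, hence of $P^{*r}*A$ for all $r$. By Proposition \ref{prop_filtration}, $P$ is built from the $J_\mu$ with $h(\mu)<0$, while $A$ is a retract of an object built from finitely many $J_\mu$. So $\Hom(P^{*r}*A,A)=0$ for large $r$ by Lemma \ref{lem_wak}, and $A=0$.
\end{proof}

For the highest weight arrows chosen in \cite[\S4.5]{ALWY23}, this recipe produces the functor of \cite[\S5.3]{ALWY23}. Everything below holds for any choice.

\subsection{The divisor of a simple root}
Let $\om$ be a fundamental coweight for $a$. Let $\hat P\supset\hat B$ be the minimal parabolic attached to $\al$, with nilradical $\hu_P$. The projection $\hu\to\hu/\hu_P\simeq\La_{-\al}$ is a section of $\calO(-\al)$. Multiplication by it gives an exact sequence
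\begin{equation}\label{eq_divisor}
0\to\calO(\om)\xrightarrow{x_a}\calO(s\om)\to\calK_a\to0,\qquad\calK_a=\calO_{\hu_P}(s\om).
\end{equation}

\begin{proposition}\label{prop_nonzero}
The morphism $\scrF(x_a)\colon J_\om\to J_{s\om}$ is non-zero.
\end{proposition}

\begin{proof}
The weight spaces of $V_\om$ other than $\om$ and $s\om$ span a $\hat B$-submodule $V'$. The tautological endomorphism of the rank two bundle $(V_\om/V')\otimes\calO$ factors through $x_a$. If $\scrF(x_a)=0$, it follows that $\mathbf n_{V_\om}$ factors through $\scrF(V'\otimes\calO)$. This object is an iterated extension of the $J_\nu$, for $\nu$ a weight of $V'$. By Proposition \ref{prop_monodromy} and Lemma \ref{lem_wak}, one of these weights satisfies $w<t_\nu$.

Since $\ell(t_\nu)\leq\ell(t_\om)=\ell(w)+1$, the element $w^{-1}t_\nu=st_{\nu-\om}$ is then an affine reflection. This forces $\nu-\om\in\bbZ\al$, so $\nu\in\{\om,s\om\}$, a contradiction.
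\end{proof}

\section{Iwahori--Whittaker averaging}

Let $I_{\mathrm u}^{\mathrm{op}}\subset L^+G$ be the preimage of $U_k$. Pull back a non-trivial Artin--Schreier sheaf along the map $I_{\mathrm u}^{\mathrm{op}}\to U_k\to\bbG_a$ given by the sum of the simple root coordinates. The constructible complexes on $\Fl$ that are equivariant against this sheaf form the category $\scrD_{\IW}=\scrD_{\mathrm{cons}}(\Hk_{\IW})$. It is a right $\scrH$-module, and a full subcategory of $\scrD_{\mathrm{cons}}(\Fl)$ because the group is pro-unipotent.

The orbit of $x\in W$ carries a non-zero equivariant local system exactly when the character is trivial on the stabilizer, that is, when $x$ is minimal in $W_{\mathrm{fin}}x$. There is then a unique irreducible one. Let $\nabla^{\IW}_\la$ and $\IC^{\IW}_\la$ be the resulting costandard and simple perverse sheaves for the coset $W_{\mathrm{fin}}t_\la$. For $\la=0$ the orbit is the big cell $U_k\subset G_k/B^-_k$, and its boundary supports no equivariant sheaf. So $\Xi=\nabla_0^{\IW}$ is also the $!$-extension from this cell. By adjunction,
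\begin{equation}\label{eq_orth}
\Hom^*(\Xi,\Xi)=\La,\qquad\Hom^*(\Xi,\nabla^{\IW}_\la)=0\quad\text{for }\la\neq0.
\end{equation}
The following facts go back to \cite{AB09}.

\begin{lemma}\label{lem_IW}
Let $s\in W_{\mathrm{fin}}$ be a simple reflection.
\begin{enumerate}
\item We have $\Xi*\IC_s=0$, and $\Hom^*(\Xi,A*\IC_s)=0$ for all $A\in\scrD_{\IW}$.
\item We have $\Xi*\nabla_{t_\la}\simeq\nabla_\la^{\IW}$ for all $\la\in\bbX$.
\item The objects $\Xi*J_\la$ generate $\scrD_{\IW}$ under cones and shifts.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibers of $\pi_s$ on the big cell are cosets of the root group $U_a$. The Artin--Schreier sheaf has no cohomology on them, so $\pi_{s!}\Xi=0$. Both claims follow from (H2).

(2) By (1) and (H2), we have $\Xi*\nabla_v\simeq\Xi$ for $v\in W_{\mathrm{fin}}$. We may thus replace $t_\la$ by the minimal element $x$ of its coset. Let $w_0\in W_{\mathrm{fin}}$ be the longest element. Translating the isomorphism $\Fl_{w_0}\tilde\times\Fl_x\simeq\Fl_{w_0x}$ by $w_0$ shows that convolution maps $U_k\tilde\times\Fl_x$ isomorphically onto the $I_{\mathrm u}^{\mathrm{op}}$-orbit of $x$. The claim follows.

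(3) Convolution with $\Xi$ is given by both the $!$- and the $*$-pushforward along the affine map $U_k\tilde\times\Fl\to\Fl$, so it is t-exact by Artin vanishing. Hence $\Xi*J_\la$ is perverse. By (2) and Lemma \ref{lem_wak}, it has the composition factors of $\nabla^{\IW}_\la$. These are $\IC^{\IW}_\la$, once, and simple objects with smaller support. We conclude by induction on the support.
\end{proof}

\begin{remark}
One may also take the dominant chamber of the Borel that defines $\calI$, instead of the opposite one. This conjugates the Wakimoto sheaves, and hence $\scrF$, by $\nabla_{w_0}$. As $\Xi*\nabla_{w_0}\simeq\Xi$, the functor $\Xi*\scrF(-)$ changes only by an autoequivalence of $\scrD_{\IW}$.
\end{remark}

\section{Proof of the AB equivalence}

\begin{theorem}\label{thm_AB}
For every split connected reductive group $G$, the functor
\[
\scrF_{\IW}=\Xi*\scrF(-)\colon\Perf(\Spr)\to\scrD_{\IW}
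\]
is an equivalence.
\end{theorem}

Let $\scrT$ be the full subcategory of those perfect complexes $\calE$ for which
\begin{equation}\label{eq_compare}
\Hom^*(\calO,\calE)\to\Hom^*(\Xi,\scrF_{\IW}(\calE))
\end{equation}
is bijective. It is stable under cones, shifts and retracts. We exhibit two families of objects in $\scrT$.

\begin{lemma}\label{lem_dominant}
If $\la\in\bbX^+$, then $\calO(\la)\in\scrT$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq_compare} is computed by the complex $(\bigwedge^\bullet\hu^*\otimes\on{Sym}\hu^*\otimes\La_\la)^{\hat T}$. The function $h$ is positive on the weights of $\hu^*$, and $h(\la)\geq0$. So this complex is $\La$ for $\la=0$ and zero otherwise. By Lemma \ref{lem_IW}(2) and \eqref{eq_orth}, the right side has the same values. For $\la=0$ the map preserves the identity.
\end{proof}

\begin{lemma}\label{lem_demazure}
Let $\om$ be a fundamental coweight for $a$, and let $M$ be a finite dimensional $\hat P$-module. Then both sides of \eqref{eq_compare} vanish for $\calE=\calK_a\otimes M$.
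\end{lemma}

\begin{proof}
The left side is $H^*(\hat B,\calO(\hu_P)\otimes M\otimes\La_{s\om})$. Here $\calO(\hu_P)\otimes M$ is a $\hat P$-module, and $s\om$ defines the line bundle of degree $-1$ on $\hat P/\hat B\simeq\bbP^1$. So the derived induction to $\hat P$ vanishes, and with it the cohomology.

For the right side, suppose first that $M=V\otimes\La_{-\chi}$, where $V\in\Rep(\hat G)$ and $\chi\in\bbX^+$ is fixed by $s$. The object $A=\scrZ(V)*J_{-\chi}$ commutes with $\IC_s$, by Proposition \ref{prop_central} and Lemma \ref{lem_bernstein}(3). By Proposition \ref{prop_nonzero}, Lemma \ref{lem_bernstein}(2) applies to $y=\scrF(x_a)$. Since $\Xi*\IC_s=0$, we find
\[
\scrF_{\IW}(\calK_a\otimes M)\simeq\Xi*\cone(y)*A\simeq\Xi*\nabla_w*\IC_s*A[1]\simeq(\Xi*\nabla_w*A)*\IC_s[1].
\]
This object is killed by $\Hom^*(\Xi,-)$, by Lemma \ref{lem_IW}(1).

An arbitrary $M$ is a quotient of a module of this form, because its vector bundle on $\hat G/\hat P$ is globally generated after a sufficiently ample twist. Iterating gives an exact sequence
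\[
0\to M'\to M_d\to\dots\to M_0\to M\to0
\]
with all $M_i$ of this form and $d=\dim\hat P$. As $\on{Ext}_{\hat P}^{d+1}(M,M')=0$, the module $M$ is a retract of the complex $M_\bullet$ in the derived category. The vanishing therefore passes to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_AB}]
By Lemma \ref{lem_IW}(3), it suffices to prove full faithfulness.

Assume first that $G$ has connected center. We claim that $\calO(\la)\in\scrT$ for every $\la\in\bbX$. Fix a bounded convex $W_{\mathrm{fin}}$-stable subset of $\bbX_{\mathbb R}$, and argue by descending induction on $h(\la)$ among its finitely many lattice points. If $\la$ is dominant, use Lemma \ref{lem_dominant}. Otherwise $\langle a,\la\rangle=-n<0$ for some simple root $a$. The coweights
\[
\la+\al,\ \la+2\al,\ \dots,\ \la+n\al=s\la
\]
lie in the convex set, so their line bundles belong to $\scrT$ by induction.

Choose a fundamental coweight $\om$ for $a$. Let $M$ be the $n$-dimensional simple $\hat P$-module with lowest weight $\la-s\om$. Then $M\otimes\calO(\om)$ is filtered by the $\calO(\la+i\al)$ with $1\leq i\leq n$, so it lies in $\scrT$. By \eqref{eq_divisor} and Lemma \ref{lem_demazure}, so does $M\otimes\calO(s\om)$. The latter is filtered by the $\calO(\la+i\al)$ with $0\leq i\leq n-1$, each occurring once. Hence $\calO(\la)\in\scrT$, which proves the claim.

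The functor $\scrF_{\IW}$ intertwines the autoequivalences $-\otimes\calO(\mu)$ and $-*J_\mu$. By the claim, it is therefore bijective on $\Hom^*(\calO(\mu),\calO(\la))$ for all $\la$ and $\mu$. Line bundles generate the source, so $\scrF_{\IW}$ is fully faithful.

In general, embed $G$ in $G_1=(G\times T)/Z(G)$, which has connected center. The quotient $G_1/G$ is a torus, so $\Gr_{\calI,S}$ is a union of connected components of the Grassmannian of $G_1$. Dually, $\hat G$ is the quotient of $\hat G_1$ by a central torus, and the two groups have the same Springer resolution. Thus both categories in the theorem are full subcategories of their counterparts for $G_1$. On the components in question, restricting equivariance from $G_1$ to $G$ is compatible with convolution, fusion and $\Sat$ \cite[\S VI.11]{FS21}, hence with $\scrZ$, $\sigma$, $\mathbf n$ and the $J_\la$. Choose the arrows $\mathfrak f_\la$ for $G_1$ so that they extend those for $G$. The construction in Proposition \ref{prop_functor} then exhibits $\scrF_{\IW}$ for $G$ as the restriction of $\scrF_{\IW}$ for $G_1$. So it is fully faithful as well.
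\end{proof}

\end{document}
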